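\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\bf The expected size of Delaunay triangulations of random points on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delaunay triangulations of points sampled from a smooth surface are usually observed to have linear size, although on a cylinder the expected size is of order $n\log n$. We determine the order of the expected size for $n$ independent points on a closed $C^3$ hypersurface in $\R^d$, $d\ge3$. The density is bounded above and below, and the only geometric assumption is that no medial ball osculates the hypersurface in all directions at once. The answer is an explicit integral involving the gap between the curvature of the medial ball and the largest principal curvature. The expected size is linear if and only if the logarithm of this gap is integrable. We deduce that, in every dimension, it is linear for an open and dense set of smooth hypersurfaces.
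\end{abstract}

\noindent{\bf Short title.} Random Delaunay Triangulations on Hypersurfaces

\section{Introduction}

Let $\Sigma$ be a compact $C^3$ hypersurface without boundary, embedded in $\R^d$, $d\ge3$. Let $X_1,\dots,X_n$ be independent points with a common distribution $\mu$ on $\Sigma$, whose density with respect to the surface measure lies between two positive constants. A {\it Delaunay triangulation} of the sample is a triangulation of its convex hull, with vertices $X_1,\dots,X_n$, such that the open circumball of each top-dimensional simplex contains no sample point. We write $D_n$ for its number of faces of all dimensions. If there are several such triangulations, any measurable choice is allowed.

For arbitrary points the size can be of order $n^{\lceil d/2\rceil}$. Many algorithms for surface reconstruction nevertheless begin by computing this triangulation, and in practice its size appears to be linear [cf.\ Erickson (2005)]. The problem is to find the order of $\E D_n$ for fixed $\Sigma$ as $n\to\infty$, and in particular to decide when
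\begin{equation}\label{linear}
\E D_n=O(n).
\end{equation}

Linear bounds are known for uniform points in a solid ball [Dwyer (1991)]. In $\R^3$ they are also known for random points on the boundary of a convex polytope [Golin and Na (2003)] and for evenly spread points on a polyhedral surface [Attali and Boissonnat (2004)]. Curved surfaces behave differently. Evenly spread points on a circular cylinder can produce $n^{3/2}$ simplices [Erickson (2003, 2005)], and random points on it produce $n\log n$ simplices on average, up to constant factors [Devillers, Erickson and Goaoc (2008)].

The cylinder is exceptional, since empty balls touch it along whole curves. For {\it generic} surfaces in $\R^3$, Attali, Boissonnat and Lieutier (2003) prove the bound $O(n\log n)$ for evenly spread points, and Devillers and Dum\'enil (2019) deduce the bound $O(n\log^2n)$ for Poisson samples. The closest work to ours is the thesis of Dum\'enil (2022). It proves a linear bound for Poisson samples of an oblate spheroid, and its last part adapts the computations to generic surfaces in $\R^3$. These arguments count edges, which is enough in $\R^3$ by Euler's relation. They also use the short list of contacts that an empty sphere can have with a generic surface. Neither tool is available in arbitrary dimension. To our knowledge, (\ref{linear}) was not known for generic hypersurfaces when $d\ge4$, and no necessary and sufficient condition for it was known even when $d=3$.

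We need one geometric quantity. Let $\nu$ be one of the two unit normals at $x\in\Sigma$, and let $H(x,\nu)$ be the second fundamental form with respect to $\nu$. For $\kappa\ge0$ put
$$
v_{x,\nu,\kappa}(y)=\kappa|y-x|^2-2\nu\cdot(y-x).
$$
The set $\{v_{x,\nu,\kappa}<0\}$ is an open ball of radius $1/\kappa$ tangent to $\Sigma$ at $x$, or a half-space if $\kappa=0$. Let $\kappa(x,\nu)$ be the smallest $\kappa\ge0$ for which this set misses $\Sigma$. The corresponding set is the {\it medial ball}. The matrix
$$
A(x,\nu)=\kappa(x,\nu)I-H(x,\nu)
$$
is positive semidefinite. We denote its smallest eigenvalue by $\lambda(x,\nu)$ and call
$$
\lambda(x)=\min\{\lambda(x,\nu),\lambda(x,-\nu)\}
$$
the {\it curvature gap} at $x$. Our standing assumption is that no medial ball has an umbilic contact with $\Sigma$.

\medskip
{\bf Assumption (NU).} {\it For all $x\in\Sigma$ and both normals $\nu$, $A(x,\nu)\ne0$.}
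\medskip

This excludes the sphere. It allows any degeneracy in all tangent directions but one, including contact along curves. Our main result is that, under (NU),
\begin{equation}\label{main}
\E D_n\asymp n\int_\Sigma\log\Big(e+\frac1{\lambda(x)+1/n}\Big)\,\mu(dx).
\end{equation}
Hence (\ref{linear}) holds if and only if $\log\lambda$ is integrable. The following condition is more than enough.

\medskip
{\bf Assumption (GA).} {\it For some $C_0,\alpha>0$ and all $\eta>0$,}
$$
\mu(\lambda\le\eta)\le C_0\eta^\alpha.
$$

We call it the {\it gap assumption}. We show that (NU) and (GA) hold for an open and dense set of smooth hypersurfaces, so that (\ref{linear}) is the generic behavior in every dimension. For $d=3$ this gives a separate, self-contained treatment of the case studied by Dum\'enil (2022), for which we claim no priority.

The proof does not classify singularities and does not count edges. We bound the probability that $d+1$ random points have a circumball of mass at most $t$. To do so we lift $\mu$ to a paraboloid and use the floating body of the lifted measure to cover all such tuples by few sets of mass $O(t)$. The covering is built from Macbeath-type regions, as in Ewald, Larman and Rogers (1970) and B\'ar\'any and Larman (1988). See B\'ar\'any et al.\ (2020) for floating bodies of general measures, and Dutta, Ghosh and Moran (2022) for the link between Macbeath regions and coverings of set systems. The new part is the count of the regions. We show that at each scale a piece of $\Sigma$ of mass $p$ accounts for $O(p/t)$ regions, and that intermediate scales occur only where $\lambda$ is small.

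\section{Notation and definitions}

Put $m=d-1\ge2$. The letters $c$ and $C$ stand for positive constants that depend only on $\Sigma$ and $\mu$ and may change at each occurrence. We write $a\asymp b$ if $cb\le a\le Cb$. The closed ball with center $x$ and radius $r$ is $\B(x,r)$. For $x\in\Sigma$ and bounded $r$ we have $\mu(\B(x,r))\asymp r^m$.

There is $r_0>0$ such that, for each $(x,\nu)$, the set $\Sigma\cap\B(x,r_0)$ lies in a piece of $\Sigma$ of the form
$$
\{x+\zeta+f(\zeta)\nu:\ \zeta\perp\nu,\ |\zeta|\le r_0\}.
$$
Here $f(0)=0$, $Df(0)=0$, $|Df|\le1$, and the $C^3$ norms of the functions $f$ are uniformly bounded. We call $\zeta$ the {\it coordinates at $x$}. In these coordinates $\mu$ is comparable to the Lebesgue measure, and $H(x,\nu)=D^2f(0)$. We set $T(x,\nu)=D^3f(0)$, which is the covariant derivative of $H$. For a function $w$ on $\R^d$ we write $w^x(\zeta)=w(x+\zeta+f(\zeta)\nu)$. We have
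\begin{equation}\label{reach}
|\nu\cdot(y-x)|\le C|y-x|^2,\qquad y\in\Sigma,
\end{equation}
so $\kappa(x,\nu)$ is bounded. Uniformly for bounded $\kappa$,
\begin{equation}\label{taylor}
v^x_{x,\nu,\kappa}(\zeta)=\zeta^\top(\kappa I-H)\zeta+O(|\zeta|^3).
\end{equation}
If $\Sigma$ is $C^\infty$, the remainder is $-\frac13T(\zeta,\zeta,\zeta)+O(|\zeta|^4)$.

The function $\kappa(x,\nu)$ is continuous. Indeed, let $\kappa_1$ be the largest eigenvalue of $H$. For small $r$, the value $\kappa(x,\nu)$ is within $Cr$ of the continuous function
$$
\max\Big\{\kappa_1(x,\nu),\ \max_{y\in\Sigma}\frac{2\nu\cdot(y-x)}{\max(|y-x|^2,r^2)}\Big\}.
$$
Thus $A$ and $\lambda$ are continuous, and under (NU) the largest eigenvalue of $A$ is at least $c$ everywhere.

Let $\V$ be the $(d+2)$-dimensional space of functions $w(y)=a|y|^2+b\cdot y+b_0$. We write $\|w\|$ for the Euclidean norm of the coefficients, and $\V_+$ for the set where $a\ge0$. The {\it lift} of $y\in\R^d$ is $\hat y=(y,|y|^2)$. We identify $w$ with the affine function
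$$
w(z)=az_{d+1}+b\cdot z'+b_0,\qquad z=(z',z_{d+1})\in\R^{d+1},
$$
so that $w(\hat y)=w(y)$. For example, $q_x(y)=|y-x|^2$ becomes
$$
q_x(z)=|z'-x|^2+s(z),\qquad s(z)=z_{d+1}-|z'|^2.
$$
Let $\Omega$ be the convex hull of the lift of $\Sigma$. Then $s\ge0$ on $\Omega$, and $s>0$ in its interior. Under (NU), $\Sigma$ is not a sphere. Hence no nonzero $w\in\V$ vanishes on $\Sigma$, and $\int|w|\,d\mu\asymp\|w\|$.

\begin{defn}
Let $0<\eps\le1$. A function $w\in\V_+$ is {\bf $\eps$-supporting} if $\frac12\le\int w\,d\mu\le2$ and $w\ge-\eps$ on $\Sigma$.
\end{defn}

Under (NU) such functions satisfy $\|w\|\le C$, with $C$ independent of $\eps$.

\begin{defn}
For $t>0$, let $\psi(t)$ be the probability that $d+1$ independent points with law $\mu$ are affinely independent and that their open circumball has $\mu$-measure at most $t$. Let
$$
\Lambda(t)=\int_\Sigma\log\Big(e+\frac1{\lambda(x)+t}\Big)\,\mu(dx).
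$$
\end{defn}

The function $\Lambda$ is decreasing and is at least 1.

We will use the following sublevel estimate [see Carbery, Christ and Wright (1999)]. If $|\varphi^{(k)}|\ge a>0$ on an interval, with $k\ge1$, then the subset of this interval where $|\varphi|\le\delta$ has length at most
\begin{equation}\label{sublevel}
C(k)\,(\delta/a)^{1/k}.
\end{equation}
We also use four standard facts about a convex body $K\subset\R^{d+1}$ with centroid $z$ [see Schneider (2014)].
\begin{enumerate}
\item[(K1)] $z-K\subset(d+1)(K-z)$.
\item[(K2)] Some parallelepiped contains $K$ and lies in $z+C(d)(K-z)$. This follows from John's theorem.
\item[(K3)] $(d+1)\vol K$ is at least the length of any chord of $K$ times the $d$-volume of the orthogonal projection of $K$ along that chord.
\item[(K4)] The surface area of convex bodies is monotone under inclusion.
\end{enumerate}

\section{Linear size for generic hypersurfaces: the gap assumption}

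We begin by reducing the problem to the behavior of $\psi$ near zero. The argument is the dyadic summation of a polynomial bound against an exponential one, as in Theorem 3.1 of Audibert and Tsybakov (2005); compare also Clarkson and Shor (1989).

\begin{thm}\label{th:peel}
Let $a\ge1$ and suppose that $\psi(t)\le at^d$ for all $t\ge1/n$. Then $\E D_n\le Can$.
\end{thm}

\begin{proof}
We may assume that $n\ge2d+2$. Suppose that $d+1$ given sample points are affinely independent, with open circumball $B$. They can span a Delaunay simplex only if the other points avoid $B$. This has conditional probability at most $\exp(-n\mu(B)/2)$. We separate the cases $n\mu(B)\le1$ and $2^{j-1}<n\mu(B)\le2^j$, $j\ge1$. The expected number of $d$-simplices is then at most
$$
n^{d+1}\Big[\psi(1/n)+\sum_{j\ge1}\psi(2^j/n)\exp(-2^{j-2})\Big]\le Can.
$$
If the sample spans $\R^d$, every face belongs to a $d$-simplex. The sample does span $\R^d$ when it meets small fixed neighborhoods of $d+1$ affinely independent points of $\Sigma$. This fails with probability at most $Ce^{-cn}$, and $D_n\le Cn^{d+1}$ in all cases.
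\end{proof}

The next theorem is the main estimate of the paper.

\begin{thm}\label{th:psi}
Under Assumption (NU), $\psi(t)\le Ct^d\Lambda(t)$ for all $t>0$.
\end{thm}

\begin{proof}
See Section \ref{sec:psi}.
\end{proof}

Since $\Lambda$ is decreasing, we can apply Theorem \ref{th:peel} with $a=C\Lambda(1/n)$. Under (GA) the function $\Lambda$ is bounded. We obtain the following.

\begin{thm}\label{th:upper}
Under Assumption (NU), $\E D_n\le Cn\Lambda(1/n)$ for all $n\ge1$. If (GA) also holds, then $n\le\E D_n\le Cn$.
\end{thm}

We now give two ways of checking the assumptions. The first involves only the osculating medial balls.

\begin{prop}\label{pr:contact}
Let $\Sigma$ be $C^\infty$. Suppose that at every $(x,\nu)$ with $\lambda(x,\nu)=0$,
\begin{enumerate}
\item[(i)] the kernel of $A(x,\nu)$ has dimension one,
\item[(ii)] the contact has finite order: for some $k$ and $c'>0$, we have $v_{x,\nu,\kappa(x,\nu)}(y)\ge c'|y-x|^k$ for all $y\in\Sigma$ near $x$.
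\end{enumerate}
Then (NU) and (GA) hold.
\end{prop}

\begin{proof}
See Section \ref{sec:generic}.
\end{proof}

On a generic surface in $\R^3$, in the usual sense, the function in (ii) has the local form $\zeta_1^4+\zeta_2^2$ in suitable coordinates. The proposition then applies with $k=4$. In high dimensions we cannot rely on (i), and we use a different criterion.

Let $\Sigma$ be $C^\infty$, with principal curvatures $\kappa_1\ge\dots\ge\kappa_m$ and orthonormal principal directions $e_1,\dots,e_m$. Define
$$
\rho(x)=\prod_{i<j}(\kappa_i-\kappa_j)^6\prod_{i=1}^mT(e_i,e_i,e_i)^2.
$$
This does not depend on the choice of $\nu$ or of the $e_i$. We will see that $\rho$ is a $C^\infty$ function on $\Sigma$. It vanishes on the ridges of $\Sigma$ and where two principal curvatures coincide.

\begin{defn}
A $C^\infty$ hypersurface is {\bf ridge-regular} if
\begin{enumerate}
\item[(i)] there is no point at which $H$ is a multiple of the identity and $T=0$,
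\item[(ii)] there is no point at which $\rho$ vanishes to infinite order.
\end{enumerate}
\end{defn}

\begin{thm}\label{th:generic}
Every ridge-regular hypersurface satisfies (NU) and (GA), and hence $\E D_n\asymp n$. For every $d\ge3$ and every closed manifold $\mathcal M$ of dimension $d-1$, the embeddings with ridge-regular image form an open and dense subset of the space of $C^\infty$ embeddings of $\mathcal M$ in $\R^d$.
\end{thm}

\begin{proof}
See Section \ref{sec:generic}.
\end{proof}

\begin{rem}
On a ridge-regular hypersurface the sample is almost surely in general position. Indeed, if a sphere or a hyperplane had positive $\mu$-measure, condition (i) would fail at a density point of its intersection with $\Sigma$. The randomized incremental algorithm of Clarkson and Shor (1989) runs in expected time $O(n\sum_{r\le n}r^{-2}\,\E D_r)$. By Theorem \ref{th:generic}, this is $O(n\log n)$ in every fixed dimension.
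\end{rem}

\section{Exact order of the size without the gap assumption}

The first bound in Theorem \ref{th:upper} is attained for each individual hypersurface.

\begin{thm}\label{th:lower}
Under Assumption (NU), $\E D_n\ge cn\Lambda(1/n)$ for all $n\ge1$. The vertices and edges alone account for this bound.
\end{thm}

\begin{proof}
See Section \ref{sec:lower}.
\end{proof}

Combining the two bounds and using monotone convergence, we get the result announced in (\ref{main}).

\begin{thm}\label{th:exact}
Under Assumption (NU), $\E D_n\asymp n\Lambda(1/n)$. In particular, $\E D_n=O(n)$ if and only if
$$
\int_\Sigma|\log\lambda|\,d\mu<\infty.
$$
If the integral is infinite, then $\E D_n/n\to\infty$.
\end{thm}

For example, a torus of revolution satisfies (NU) and has $\lambda\equiv0$. It behaves like the cylinder, so (NU) alone does not give linear size. More generally, suppose that $\mu(\lambda\le\eta)\asymp(\log(1/\eta))^{-b}$ as $\eta\to0$. Then the order of $\E D_n$ is $n(\log n)^{1-b}$ for $0<b<1$, $n\log\log n$ for $b=1$, and $n$ for $b>1$.

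Theorem \ref{th:exact} determines the order and not the leading constant. It says nothing about hypersurfaces that violate (NU).

\section{Geometric lemmas}

Assumption (NU) is in force throughout this section. The first two lemmas describe functions that are almost nonnegative on $\Sigma$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(a)] If $w\in\V$ and $\mu(w<0)\le t$ with $t$ small enough, then $w\ge-C\|w\|t^{2/m}$ on $\Sigma$ and $\int w\,d\mu\ge c\|w\|$.
\item[(b)] If $w$ is $\eps$-supporting, $x\in\Sigma$ and $w(x)\le\eps$, then $|Dw^x(0)|\le C\sqrt\eps$. Moreover, for one of the two normals $\nu$,
$$
D^2w^x(0)\ge cA(x,\nu)-C\eps^{1/6}I.
$$
\item[(c)] For $x,y\in\Sigma$, $\lambda(y)\le C(\lambda(x)+|x-y|^{1/3})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\|w\|=1$, and suppose that $\min_\Sigma w=-\delta<0$ is attained at $x$. Then $w^x(\zeta)\le-\delta+C|\zeta|^2$, so $t\ge c\delta^{m/2}$. Also $\int w\,d\mu\ge\int|w|\,d\mu-2\delta\ge c$.

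(b) We may assume that $\eps$ is small. Let $g=Dw^x(0)$. Evaluating $w^x$ at distance $\sqrt\eps$ in the direction $-g$ gives $|g|\le C\sqrt\eps$. The inequality $w^x(\zeta)+w^x(-\zeta)-2w^x(0)\ge-4\eps$, with $|\zeta|=\eps^{1/3}$, gives $D^2w^x(0)\ge-C\eps^{1/3}I$. Hence the function $w(y)-w(x)-g\cdot(y-x)$ is at least $-C\eps^{1/3}|y-x|^2$ on $\Sigma\cap\B(x,\eps^{1/3})$. On the rest of $\Sigma$ it is at least
$$
-2\eps-C\sqrt\eps\,|y-x|\ge-C\eps^{1/6}|y-x|^2.
$$
So, for a suitable constant $C'$, the function
$$
\tilde w(y)=w(y)-w(x)-g\cdot(y-x)+C'\eps^{1/6}|y-x|^2
$$
is nonnegative on $\Sigma$. Its value and tangential gradient at $x$ vanish. Thus $\tilde w(y)=a|y-x|^2-2\beta\nu\cdot(y-x)$ for some normal $\nu$ and some $a,\beta\ge0$. By the definition of $\kappa=\kappa(x,\nu)$, we have $a\ge\beta\kappa$. Since $\int\tilde w\,d\mu\ge1/4$, we also have $\beta+(a-\beta\kappa)\ge c$. As $A$ is bounded,
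$$
D^2w^x(0)+2C'\eps^{1/6}I=2\beta A(x,\nu)+2(a-\beta\kappa)I\ge cA(x,\nu).
$$

(c) We may assume that $|x-y|$ is small. Choose $\nu$ with $\lambda(x,\nu)=\lambda(x)$. Let $w$ be $v_{x,\nu,\kappa(x,\nu)}$ divided by its integral, which is of order 1. Then $w\ge0$ on $\Sigma$ and $w(y)\le C|x-y|^2$. By (b), the smallest eigenvalue of $D^2w^y(0)$ is at least $c\lambda(y)-C|x-y|^{1/3}$. Since $\Sigma$ is $C^3$, this eigenvalue is a Lipschitz function of $y$. It is therefore at most $C\lambda(x)+C|x-y|$.
\end{proof}

\begin{lem}\label{lem:thick}
There is $\eps_0>0$ with the following property. Let $w$ and $\bar w$ be $\eps_0$-supporting, and let $0<\delta\le\bar\delta\le\eps_0$. If $|w|\le\delta$ and $\bar w\le\bar\delta$ on a Borel set $E\subset\Sigma$, then
$$
\mu(\bar w\le2\bar\delta)\ge c\,(\bar\delta/\delta)^{1/2}\mu(E).
$$
Also, $\mu(w=\tau)=0$ for all $\tau\le\eps_0$.
\end{lem}

\begin{proof}
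Take $\eps_0$ and $r_1$ small. By Lemma \ref{lem:local}(b) and (NU), whenever $w(x)\le\eps_0$ there is a unit vector $e$ with $\partial_e^2w^x\ge c$ on $\{|\zeta|\le2r_1\}$. A level set meets each line parallel to $e$ in this ball at most twice. This proves the last assertion.

Losing a constant factor in $\mu(E)$, we may assume that $E\subset\B(x,r_1)$ with $x\in E$. We work in the coordinates at $x$. By (\ref{sublevel}), each line parallel to $e$ meets $E$ in a set of length at most $C\sqrt\delta$. The projection of $E$ along $e$ therefore has measure at least $c\mu(E)/\sqrt\delta$. From a point of $E$, move along $e$ or $-e$, choosing the sign for which the derivative of $\bar w^x$ is nonpositive. The second derivative is bounded, so $\bar w\le2\bar\delta$ on a segment of length $c\,\bar\delta^{1/2}$. Fubini's theorem completes the proof.
\end{proof}

Now fix a small $t>0$. The {\it floating body} of the lifted measure is
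$$
Q=\{z\in\R^{d+1}:\ u(z)\ge0\text{ for all }u\in\V\text{ with }\mu(u<0)\le t\}.
$$
It is a compact convex subset of $\Omega$. Let $o=\int\hat y\,\mu(dy)$, so that $u(o)=\int u\,d\mu$. By Lemma \ref{lem:local}(a), $Q$ contains a ball of radius $c$ centered at $o$.

\begin{lem}\label{lem:dual}
If $u\in\V$ is nonnegative on $Q$, then $\mu(u<0)\le(d+2)t$.
\end{lem}

\begin{proof}
The set $\mathcal K=\{u:\mu(u<0)\le t,\ u(o)=1\}$ is closed by Fatou's lemma and bounded by Lemma \ref{lem:local}(a). The convex cone that it generates is therefore closed, and it has the constant function 1 in its interior. Consequently, a nonzero linear functional on $\V$ that is nonnegative on this cone is positive at 1. It is thus a positive multiple of evaluation at some point, and this point lies in $Q$. By separation, every $u$ that is nonnegative on $Q$ belongs to the cone. By Carath\'eodory's theorem, $u$ is a nonnegative combination of $d+2$ elements of $\mathcal K$. Wherever $u$ is negative, one of them is negative.
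\end{proof}

For the rest of the section, $w$ is a 1-supporting function with $\delta_w=\min_Qw>0$. We define the {\it cap}
$$
K_w=Q\cap\{w\le2\delta_w\},
$$
its centroid $z_w$, and its dilates $K_w^\tau=z_w+\tau(K_w-z_w)$. We set $\theta=1/(2d+2)$ and $M_w=K_w^\theta$.

Let $p$ be a minimum point of $w$ on $Q$. The cap contains $p+c\delta_w(Q-p)$, and hence a ball of radius $c\delta_w$. By (K1), it contains a ball of radius $c\delta_w$ centered at $z_w$. If $u\in\V$ is nonnegative on $Q$, then (K1) gives
\begin{equation}\label{centroid}
|u(z)-u(z_w)|\le\tau(d+1)\,u(z_w),\qquad z\in K_w^\tau.
\end{equation}
In particular, $\frac12u(z_w)\le u\le\frac32u(z_w)$ on $M_w$. For $z\in Q$, the point $p+(\delta_w/w(z))(z-p)$ lies in $K_w$. Applying (\ref{centroid}) at that point, we get
\begin{equation}\label{dominate}
u(z)\le(d+2)\,u(z_w)\,\frac{w(z)}{\delta_w},\qquad z\in Q.
\end{equation}

\begin{lem}\label{lem:container}
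There is a Borel set $U_w\subset\Sigma$ with $\mu(U_w)\le Ct$ that has the following property. If $\bar w$ is 1-supporting and positive on $Q$, and $M_{\bar w}\cap M_w\ne\emptyset$, then $\Sigma\cap\{\bar w\le0\}\subset U_w$.
\end{lem}

\begin{proof}
If the two regions meet, then $\bar w(z_w)\le3\bar w(z_{\bar w})\le6\delta_{\bar w}$, and the same holds with $w$ and $\bar w$ interchanged. Put $b=6(d+2)$. By (\ref{dominate}), $\bar w/\delta_{\bar w}$ belongs to
$$
\mathcal W=\{u\in\V:\ b^{-1}w/\delta_w\le u\le b\,w/\delta_w\text{ on }Q\}.
$$
Consider the norm $|u|_*=\max_Q\delta_w|u|/w$ on $\V$. In this norm $\mathcal W$ is bounded by $b$, and every function within distance $1/(2b)$ of $\mathcal W$ is positive on $Q$.

By John's theorem there are linear coordinates in which $|\cdot|_*$ is comparable to the maximum norm, with constants depending only on $d$. In these coordinates take a grid of cubes of $|\cdot|_*$-diameter $1/(2b)$. Let $u_1,\dots,u_J$ be the vertices of the cubes that meet $\mathcal W$. Then $J\le C(d)$, every $u_j$ is positive on $Q$, and $\mathcal W$ lies in their convex hull. Take $U_w=\Sigma\cap\bigcup_j\{u_j\le0\}$, and apply Lemma \ref{lem:dual} to each $u_j-\min_Qu_j$.
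\end{proof}

The last lemma turns mass on $\Sigma$ into volume of the cap. Put $k_0=2(d+1)(d+2)$.

\begin{lem}\label{lem:volume}
\begin{enumerate}
\item[(a)] For every $L\ge2$ there is $\tau=\tau(L,d)$ such that
$$
\mu\{y:\ w(y)\le L\delta_w,\ \hat y\notin K_w^\tau\}\le k_0t.
$$
\item[(b)] If $\hat y\in K_w^\tau$ for all $y$ in a Borel set $F\subset\Sigma$, then
$$
F\subset\B\big(z_w',C(\tau)\sqrt{s(z_w)}\big)\qquad\text{and}\qquad\vol K_w\ge c(\tau)\,\delta_w\,s(z_w)\,\mu(F).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $Q\cap\{w\le L\delta_w\}$ lies in $p+L(K_w-p)$. By (K1) and (K2), it lies in a parallelepiped contained in $K_w^\tau$, for a suitable $\tau$. Let $u\ge0$ be one of the $2(d+1)$ affine inequalities that define this parallelepiped. Since $w(p)<L\delta_w$, Lagrange duality gives $\beta\ge0$ with $u+\beta(w-L\delta_w)\ge0$ on $Q$. By Lemma \ref{lem:dual},
$$
\mu(u<0,\ w\le L\delta_w)\le(d+2)t.
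$$
It remains to sum over the inequalities.

(b) Write $s=s(z_w)$, and allow the constants to depend on $\tau$. The inclusion follows from (\ref{centroid}) with $u=q_{z_w'}$, since $u(z_w)=s$. Let $\gamma$ be a small constant. Losing a constant factor in $\mu(F)$, we may assume that $F\subset\B(x,\gamma\sqrt s)$ with $x\in F$. Let $\pi$ be the orthogonal projection on the tangent space at $x$, and consider the affine surjection
$$
\Phi(z)=\big(\pi(z'-x),\,q_x(z)\big)\in\R^m\times\R.
$$
It maps the lift of $F$ to a part of the graph of $g(\zeta)=|\zeta|^2+f(\zeta)^2$. This part lies over a set of measure at least $c\mu(F)$ in the ball $|\zeta|\le\gamma\sqrt s$. On this ball $g\le2\gamma^2s$ and $|Dg|\le4\gamma\sqrt s$. The point $\Phi(z_w)=(\zeta_0,g_0)$ satisfies $|\zeta_0|\le C\sqrt s$ and $g_0\ge s$, with $C$ independent of $\gamma$.

For small $\gamma$, every ray from $(\zeta_0,g_0)$ to the graph is steeper than any chord of the graph. Hence the map
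$$
(r,\zeta)\mapsto(1-r)(\zeta_0,g_0)+r(\zeta,g(\zeta)),\qquad0<r<1,
$$
is injective. Its Jacobian is $r^m|g_0-g(\zeta)-Dg(\zeta)\cdot(\zeta_0-\zeta)|\ge r^ms/2$. So the convex set $\Phi(K_w^\tau)$ has $d$-volume at least $cs\mu(F)$. The Lipschitz constant of $\Phi$ is bounded, so the same is true of the projection of $K_w$ along the fibers of $\Phi$. The cap has a chord of length $c\delta_w$ in that direction, and (K3) gives the result.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:psi}}\label{sec:psi}

It suffices to show that $\psi(t/4)\le Ct^d\Lambda(t)$ for small $t$. Put $h=t^{1/m}$, and let $Q$ be the floating body at level $t$. Let $R$ be a large constant, specified below. Tuples of $d+1$ points with diameter at most $Rh$ have probability at most $C(Rh)^{md}=O(t^d)$.

We call a tuple $(x_0,\dots,x_d)\in\Sigma^{d+1}$ {\it long} if it is counted in $\psi(t/4)$ and its diameter $\ell$ exceeds $Rh$. It remains to bound the probability of the long tuples.

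\medskip
{\it Step 1. A cap for each long tuple.} Write the open circumball as $\{v<0\}$ with $v\in\V_+$. By Lemma \ref{lem:local}(a), we can normalize $v$ by $\int v\,d\mu=1$, and then $v$ is $Ch^2$-supporting. For $0\le\sigma\le C_1h^2$ put
$$
w_\sigma=v+\sigma\big(q_{x_0}/\ell^2-1\big).
$$
We have $\sigma/\ell^2\le C_1/R^2$. So, if $R$ is large in terms of $C_1$ and $t$ is small, then $w_\sigma$ is $(C+C_1)h^2$-supporting. Its norm is bounded independently of $C_1$ and $R$.

Since $w_\sigma(x_0)=-\sigma$, we have $w_\sigma<\sigma$ on a half-ball of radius $c\sqrt\sigma$ in the coordinates at $x_0$. We can therefore fix $C_1$ so that $\mu(w_\sigma<\sigma)>t/2$ at $\sigma=C_1h^2$. At $\sigma=0$ this measure is at most $t/4$. It is continuous in $\sigma$, because the level sets are null by Lemma \ref{lem:thick}. Choose $\sigma>0$ for which it equals $t/2$, and put $w=w_\sigma$. Then
\begin{equation}\label{contains}
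w(x_i)\le0,\qquad i=0,\dots,d.
\end{equation}
By the definition of $Q$, both $v$ and $w-\sigma$ are nonnegative on $Q$. In particular, $\delta_w\ge\sigma$.

The set $\{w<\sigma,\ v\ge0\}$ has measure at least $t/4$, and $|w|\le\sigma$ on it. Lemma \ref{lem:thick} with $\bar w=w$ gives a constant $L\ge2$ such that $\mu(w\le L\sigma)\ge(k_0+2)t$. By Lemma \ref{lem:dual}, $w-2L\sigma$ cannot be nonnegative on $Q$. Thus
\begin{equation}\label{delta}
\sigma\le\delta_w\le2L\sigma\le Ch^2.
\end{equation}
Take $\tau=\tau(L,d)$ from Lemma \ref{lem:volume}(a), and put
$$
E_w=\{y\in\Sigma:\ 0\le w(y)\le L\delta_w,\ \hat y\in K_w^\tau\}.
$$
Then $\mu(E_w)\ge t$. Write $s_w=s(z_w)$, and choose a point $x_w\in E_w$. By Lemma \ref{lem:volume}(b),
\begin{equation}\label{Ew}
E_w\subset\B(z_w',C\sqrt{s_w}),\qquad\text{and hence}\qquad ch^2\le s_w\le C.
\end{equation}
Finally, $v(z_w)\ge0$ implies $\sigma q_{x_0}(z_w)/\ell^2\le w(z_w)+\sigma\le C\sigma$. This means that $|z_w'-x_0|^2+s_w\le C\ell^2$. Therefore
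\begin{equation}\label{ell}
s_w\le C\ell^2,\qquad|x_w-x_i|\le C\ell,\quad i=0,\dots,d.
\end{equation}

\medskip
{\it Step 2. Intermediate scales force a small gap.} We prove that
\begin{equation}\label{gap}
\lambda(x_w)\le C\eta(s_w),\qquad\text{where }\ \eta(s)=h^2/s+s^{1/(m+4)}.
\end{equation}
Write $x=x_w$, $s=s_w$ and $\lambda=\lambda(x)$. By (\ref{Ew}), $h^{1/3}\le Cs^{1/6}\le C\eta(s)$. So we may assume that $\lambda$ exceeds a large multiple of $h^{1/3}$. Lemma \ref{lem:local}(b) with $\eps=Ch^2$, and the bound on third derivatives, then give
$$
D^2w^x(\zeta)\ge c\lambda I\qquad\text{for }|\zeta|\le c_1\lambda.
$$
If such a $\zeta$ satisfies $w^x(\zeta)\le L\delta_w$, then
$$
-Ch^2\le w^x(\zeta/2)\le L\delta_w-c\lambda|\zeta|^2.
$$
By (\ref{delta}), we conclude that
\begin{equation}\label{confine}
y\in\Sigma\cap\B(x,c_1\lambda),\quad w(y)\le L\delta_w\quad\Longrightarrow\quad|y-x|\le Ch/\sqrt\lambda.
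\end{equation}

If all the $x_i$ lie in $\B(x,c_1\lambda)$, then (\ref{contains}) and (\ref{confine}) give $\ell\le Ch/\sqrt\lambda$. By (\ref{ell}), $\lambda\le Ch^2/s$, and (\ref{gap}) holds. If $E_w$ does not lie in $\B(x,c_1\lambda)$, then $\lambda\le C\sqrt s$ by (\ref{Ew}), and (\ref{gap}) holds again.

In the remaining case $\ell\ge c\lambda$ by (\ref{ell}), and $E_w\subset\B(x,Ch/\sqrt\lambda)$ by (\ref{confine}). By (\ref{sublevel}), every line in the coordinates at $x$ meets $E_w$ in a set of length at most $C\sqrt{\delta_w/\lambda}$. Hence
$$
h^m\le\mu(E_w)\le C\big(h/\sqrt\lambda\big)^{m-1}\sqrt{\delta_w/\lambda},
$$
that is, $\delta_w\ge c\lambda^mh^2$.

Some vertex $x_i$ is at distance at least $\ell/2$ from $z_w'$. Apply (\ref{dominate}) with $u=q_{z_w'}$, and then Lemma \ref{lem:dual}. We find that
$$
|y-z_w'|^2\le(d+2)\,s\,w(y)/\delta_w
$$
for all $y\in\Sigma$ outside a set of measure at most $(d+2)t$. So this inequality holds at some $y\in\Sigma\cap\B(x_i,C_2h)$, where $C_2$ does not depend on $R$. We require $R\ge4C_2$, which gives $|y-z_w'|\ge\ell/4$. The gradient bound of Lemma \ref{lem:local}(b) at $x_i$ gives $w(y)\le Ch^2$. Thus
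$$
s\ge c\,\ell^2\delta_w/h^2\ge c\lambda^{m+2}.
$$
This proves (\ref{gap}).

\medskip
{\it Step 3. Counting at one scale and one location.} Let $w_1,\dots,w_N$ be functions obtained in Step 1 whose regions $M_{w_i}$ are pairwise disjoint. We abbreviate $\delta_{w_i},K_{w_i},M_{w_i},z_{w_i},E_{w_i}$ to $\delta_i,K_i,M_i,z_i,E_i$. For each integer power $s$ of 4, fix a maximal $\sqrt s$-separated subset of $\Sigma$. Assign each index $i$ to a pair $(s,\xi)$, with $\xi$ in that subset, such that
$$
s\le s_{w_i}<4s,\qquad|x_{w_i}-\xi|\le\sqrt s.
$$
Let $\mathcal I$ be the set of indices assigned to a given pair. We claim that
\begin{equation}\label{count}
|\mathcal I|\le Cs^{m/2}/t.
\end{equation}

For $i\in\mathcal I$, let $S_i\subset\partial Q$ be the radial projection of $K_i^{\theta/2}$ from $o$. Suppose that $z=(1-r)p+ro\in K_i$, with $p\in\partial Q$ and $0\le r\le1$. Then $2\delta_i\ge w_i(z)\ge r/2$, so
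\begin{equation}\label{near}
r\le4\delta_i,\qquad|z-p|\le C\delta_i.
\end{equation}
Integrating in the variables $(p,r)$, we get $\vol K_i\le C\delta_i\area S_i$. By Lemma \ref{lem:volume}(b),
\begin{equation}\label{shadow}
\area S_i\ge c(\tau')\,s\,\mu(F)\qquad\text{if the lift of $F$ lies in }K_i^{\tau'}.
\end{equation}

We next bound the area of the union of the $S_i$. By (\ref{Ew}), $q_\xi(z_i)\le Cs$. By (\ref{centroid}), $q_\xi\le Cs$ on $K_i$. The same holds on $S_i$, by (\ref{near}) and $\delta_i\le Ch^2\le Cs$. Let $\nu$ be a normal at $\xi$. Inequality (\ref{reach}) passes to the convex hull, so for $z\in\Omega$ we have
$$
|z'-\xi|^2\le q_\xi(z),\qquad|\nu\cdot(z'-\xi)|\le Cq_\xi(z).
$$
The affine coordinates $(z'-\xi,q_\xi(z))$ have bounded distortion. In these coordinates the convex set $Q\cap\{q_\xi\le Cs\}$ lies in a box with $m$ sides of length $C\sqrt s$ and two sides of length $Cs$. All the $S_i$ lie on the boundary of this convex set. By (K4),
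\begin{equation}\label{union}
\area\bigcup_{i\in\mathcal I}S_i\le Cs^{m/2+1}.
\end{equation}

The sets $S_i$ may overlap, and we must avoid losing a logarithm here. Suppose that $p\in S_i\cap S_j$ and $\delta_i\le\delta_j$. By (\ref{near}), some point of $M_i$ is within $C\delta_j$ of $K_j$, so $w_j\le C\delta_j$ at that point. Apply (\ref{centroid}) for the cap $K_i$ with $u=w_j$. It gives first $w_j(z_i)\le C\delta_j$, and then $w_j\le C_3\delta_j$ on $E_i$, where we take $C_3\ge L$. Since $|w_i|\le L\delta_i$ on $E_i$, Lemma \ref{lem:thick} yields
$$
\mu(w_j\le2C_3\delta_j)\ge c\,t\,(\delta_j/\delta_i)^{1/2}.
$$
By Lemma \ref{lem:volume}(a), after removing measure $k_0t$ this set lifts into a bounded dilate of $K_j$. The set $E_j$, of measure at least $t$, also lifts into such a dilate. Applying (\ref{shadow}) to the larger of the two, we obtain
\begin{equation}\label{growth}
\area S_j\ge c\,s\,t\,(\delta_j/\delta_i)^{1/2}.
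\end{equation}

Fix $p\in\bigcup_{j\in\mathcal I}S_j$. The region $M_j$ contains the $c\delta_j$-neighborhood of $K_j^{\theta/2}$. So, if $p\in S_j$, then $M_j$ contains a segment of length $c\delta_j$ of the line through $o$ and $p$, within distance $C\delta_j$ of $p$. These segments are disjoint. Hence, among the indices $j$ with $p\in S_j$, at most $C$ have $\delta_j$ in any given dyadic interval. Apply (\ref{growth}), taking for $i$ the one with the smallest $\delta_i$. Summing a geometric series, we get
$$
\sum_{j\in\mathcal I:\ p\in S_j}\frac1{\area S_j}\le\frac C{st}.
$$
The integral of the left side over $p$ equals $|\mathcal I|$. Together with (\ref{union}), this proves (\ref{count}).

\medskip
{\it Step 4. Summation over scales.} Suppose that some index is assigned to $(s,\xi)$. By (\ref{gap}) and Lemma \ref{lem:local}(c), $\lambda\le C\eta(s)$ on $\Sigma\cap\B(\xi,\sqrt s/3)$. For fixed $s$ these balls are disjoint, and each has measure at least $cs^{m/2}$. So (\ref{count}) implies
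$$
N\le\frac Ct\sum_s\mu\big(\lambda\le C\eta(s)\big),
$$
where $s$ runs over the powers of 4 in $[ch^2,C]$.

The inequality $\lambda(x)\le C\eta(s)$ requires either $s\le Ch^2/\lambda(x)$ or $s\ge c\lambda(x)^{m+4}$. For a given $x$ it therefore holds for at most $C\log(e+1/\lambda(x))$ values of $s$. There are at most $C\log(e+1/t)$ values in all. Integrating the smaller of these two bounds, we find that
$$
N\le C\Lambda(t)/t.
$$

We can thus choose a family $w_1,\dots,w_N$ as in Step 3 with $N$ as large as possible. If $w$ is attached to any long tuple, then $M_w$ meets some $M_i$. By (\ref{contains}) and Lemma \ref{lem:container}, the whole tuple lies in $U_{w_i}$. The probability of the long tuples is therefore at most
$$
\sum_{i=1}^N\mu(U_{w_i})^{d+1}\le CNt^{d+1}\le Ct^d\Lambda(t).
$$
The theorem is proved.

\subsection{Proof of Proposition \ref{pr:contact} and Theorem \ref{th:generic}}\label{sec:generic}

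Both proofs use two observations. First, let $e$ be a unit eigenvector of $A(x,\nu)$ for the eigenvalue $\lambda(x,\nu)$. By (\ref{taylor}),
$$
\lambda(x,\nu)r^2-\tfrac13T(e,e,e)r^3+Cr^4\ge0,\qquad|r|\le r_0.
$$
Taking for $r$ a small multiple of $T(e,e,e)$, we get
\begin{equation}\label{ridge}
T(e,e,e)^2\le C\lambda(x,\nu).
\end{equation}

Second, let $\varphi$ be a smooth function with a zero of finite order $k$ at a point of $\Sigma$. Some directional derivative of order $k$ is bounded away from zero in a coordinate neighborhood $V$ of that point. By (\ref{sublevel}) and Fubini's theorem,
\begin{equation}\label{finite}
\mu\big(V\cap\{|\varphi|\le\delta\}\big)\le C\delta^{1/k}.
\end{equation}

We now prove Proposition \ref{pr:contact}. Since $m\ge2$, condition (i) implies (NU). Suppose that $\lambda(x,\nu)=0$, and write $\kappa=\kappa(x,\nu)$ and $v=v_{x,\nu,\kappa}$. Extend $\nu$ to a smooth normal field near $x$. By (i), the largest principal curvature $\kappa_1$ is simple near $x$, and $\kappa_1(x)=\kappa$. So $\kappa_1$ and its principal direction $e_1$ are smooth there, and so is
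$$
\varphi=T(e_1,e_1,e_1)=\partial_{e_1}\kappa_1.
$$
By (\ref{ridge}), $\varphi(x)=0$. Suppose that this zero has infinite order, and let $\gamma$ be the integral curve of $e_1$ with $\gamma(0)=x$. Then $\kappa-\kappa_1(\gamma)$ vanishes to infinite order at 0. The vector
$$
W=\kappa(\gamma-x)+\nu(\gamma)-\nu(x)
$$
satisfies $W(0)=0$ and $W'=(\kappa-\kappa_1(\gamma))\gamma'$. Since $\nu(\gamma)\perp\gamma'$, we have $(v\circ\gamma)'=2W\cdot\gamma'$. Hence $v\circ\gamma$ vanishes to infinite order at 0, contrary to (ii).

Thus the zero of $\varphi$ has finite order. By (\ref{ridge}) and (\ref{finite}), the set $\{\lambda(\cdot,\nu)\le\eta\}$ has measure $O(\eta^\alpha)$ near $x$, for some $\alpha>0$. Finitely many such neighborhoods cover the compact set of pairs with $\lambda(x,\nu)=0$. Outside them $\lambda(x,\nu)\ge c$, by continuity. This proves (GA).

We turn to Theorem \ref{th:generic}, and first check that $\rho$ is smooth. Consider the polynomial
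$$
P_0(\kappa)=\big\langle T,\ \adj(H-\kappa I)^{\otimes3}\,T\big\rangle,
$$
where $\adj$ denotes the adjugate matrix. Since $\adj(H-\kappa_iI)=\prod_{j\ne i}(\kappa_j-\kappa_i)\,e_ie_i^\top$, we have
$$
\rho=(-1)^{m(m-1)/2}\prod_{i=1}^mP_0(\kappa_i).
$$
The product is symmetric in the eigenvalues of $H$. It is therefore a polynomial in the entries of $H$ and $T$ in any orthonormal frame. This polynomial is nonzero and homogeneous of even degree.

Let $\Sigma$ be ridge-regular. If $A(x,\nu)=0$, then $H$ is a multiple of the identity, and (\ref{ridge}) gives $T(e,e,e)=0$ for every $e$. Since $T$ is symmetric, $T=0$, which is excluded. So (NU) holds. Next, (\ref{ridge}) implies $0\le\rho\le C\lambda$ on $\Sigma$. Applying (\ref{finite}) to $\rho$ and using compactness, we get (GA).

It remains to prove openness and density. On a compact manifold the orders of the zeros of $\rho$, if finite, are bounded. So both conditions of ridge-regularity reduce to the nonvanishing of continuous functions of a finite jet of the embedding. This proves openness.

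For density we use Thom's jet transversality theorem [Golubitsky and Guillemin (1973), Chapter II]. It implies that the $k$-jets of a residual set of smooth maps $\mathcal M\to\R^d$ avoid any given countable union of submanifolds of codimension greater than $m$ in the $k$-jet space. We apply it in a finite atlas.

Consider condition (i). When the first derivatives of an immersion $\Psi$ are fixed, its second and third derivatives can be varied to prescribe $H$ and $T$ freely. The 3-jets that violate (i) thus form a submanifold of codimension
$$
\binom{m+1}2-1+\binom{m+2}3>m.
$$

For condition (ii) we follow a classical argument of Tougeron (1972). In a chart, $\rho$ equals $P(j^3\Psi)$ divided by a power of the determinant of the induced metric, where $P$ is a fixed nonzero polynomial. No square root appears, because $\rho$ has even degree in $(H,T)$. Let $Z_k$ be the real algebraic set of $(k+3)$-jets at 0 of maps $\Psi:\R^m\to\R^d$ for which all derivatives of $P(j^3\Psi)$ of order at most $k$ vanish at 0. We claim that the codimension of $Z_k$ tends to infinity.

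Let $Y$ be an irreducible component of $Z_k$. By Hermite interpolation, there is a polynomial map $\Psi$ whose jet at 0 lies in $Y$ and for which $P(j^3\Psi)\ne0$ at some other point. Then $P(j^3\Psi)$ is a nonzero polynomial. So the jet of $\Psi$ at 0 lies outside $Z_{k'}$ for all large $k'$. The set of all $(k'+3)$-jets above $Y$ is the product of $Y$ with a vector space, and is irreducible. Its intersection with $Z_{k'}$ is a proper algebraic subset, and hence has smaller dimension. Since $Z_k$ has finitely many components, $Z_{k'}$ has larger codimension than $Z_k$ for large $k'$. This proves the claim.

For large $k$, the set $Z_k$ is therefore a finite union of submanifolds of codimension greater than $m$. The embeddings form an open subset of the Baire space $C^\infty(\mathcal M,\R^d)$, so Thom's theorem gives the required density.

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:lower}

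We use empty ellipsoids of many different aspect ratios. In $\R^3$ this mechanism appears in Devillers, Erickson and Goaoc (2008) and in Dum\'enil (2022).

We may assume that $n$ is large. Put $h=n^{-1/m}$ and condition on $X_1=x$. Choose $\nu$ with $\lambda(x,\nu)=\lambda(x)$, and write $\kappa=\kappa(x,\nu)$. Let $\lambda(x)=a_1\le\dots\le a_m$ be the eigenvalues of $A(x,\nu)$, and use orthonormal eigenvectors $e_1,\dots,e_m$ as coordinate axes at $x$. By (NU), $a_m\asymp1$. For
\begin{equation}\label{range}
\max\big(\lambda(x),\sqrt h\big)\le\eta\le1
\end{equation}
define
$$
b_i=a_i+\eta,\qquad r=r(\eta)=h\prod_{i=1}^m(b_i/b_1)^{1/(2m)}.
$$
Then $\eta\le b_1\le2\eta$ and $r\le Ch\eta^{-1/2}\le Ch^{1/4}\eta$. The ellipsoid
$$
G_\tau=\Big\{\zeta:\ b_1(\zeta_1-r)^2+\sum_{i\ge2}b_i\zeta_i^2\le\tau^2b_1r^2\Big\}
$$
has volume $\tau^m/n$ times that of the unit ball. For $\tau\le2$ we identify it with a subset of $\Sigma$.

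Consider the function
$$
u(y)=v_{x,\nu,\kappa+\eta}(y)-2b_1r\,e_1\cdot(y-x).
$$
The set $\{u\le0\}$ is a closed ball with $x$ on its boundary. On $\Sigma$ we have $u(y)\ge\eta|y-x|^2-4\eta r|y-x|$, so this ball meets $\Sigma$ only inside $\B(x,4r)$. For $|\zeta|\le4r$, (\ref{taylor}) gives
$$
u^x(\zeta)=b_1(\zeta_1-r)^2+\sum_{i\ge2}b_i\zeta_i^2-b_1r^2+O(r^3).
$$
For large $n$ the error is at most $b_1r^2/2$, uniformly in $x$ and $\eta$. Thus $u<0$ on $G_{1/2}$, and $\Sigma\cap\{u\le0\}\subset G_2$.

With probability at least $c$, exactly one of $X_2,\dots,X_n$ lies in $G_2$, and this point $y$ lies in $G_{1/2}$. In that case, shrink the ball $\{u\le0\}$ toward $x$ until $y$ reaches its boundary. The resulting closed ball contains no sample point other than $x$ and $y$. So $xy$ is an edge of every Delaunay triangulation, and its length lies in $[r/2,4r]$.

Each ratio $b_i/b_1$ is nonincreasing in $\eta$, and $b_m/b_1\asymp1/\eta$ in the range (\ref{range}). So there is a constant $B>1$ such that $r(\eta/B)>8r(\eta)$ whenever both arguments are in this range. The values $\eta=1,B^{-1},B^{-2},\dots$ that satisfy (\ref{range}) therefore give edges whose lengths lie in disjoint intervals. The conditional expected degree of $X_1$ is thus at least
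$$
c\log_+\frac1{\max(\lambda(x),\sqrt h)}.
$$
We sum over the sample and add the $n$ vertices. Since $\max(\lambda(x),\sqrt h)\le C(\lambda(x)+1/n)^{1/(2m)}$, we obtain $\E D_n\ge cn\Lambda(1/n)$.

\end{document}
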